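\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Absence of a symmetric critical loop phase\\ in a geometrically constrained model on the honeycomb lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the honeycomb-lattice Ising model with zero magnetization on every hexagon, whose configurations are non-crossing loops of three colors. Fendley, Moore and Xu gave numerical evidence that it is not critical. We prove that at infinite temperature, and at every antiferromagnetic coupling, macroscopic loops of all three colors cannot occur together. Lattice translations permute the colors, so either there are no macroscopic loops, or their color has long-range order. In particular, there is no symmetric critical loop phase. We also prove that the three Ising spins whose domain walls are the loops have infinite susceptibility, and that the non-abelian charge of a segment has at most logarithmic mean length. The proofs use reflection positivity and a height function with values in a tree. We do not prove that the correlation length is finite.
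\end{abstract}

\maketitle

\section{Introduction}

A local constraint can make a lattice model critical even when all allowed configurations have the same weight. The three-color model on the honeycomb lattice is a well-known example \cite{Baxter}. Its constraint is solved by a two-component height, which behaves at long distances as a free field \cite{KH}.

Fendley, Moore and Xu (FMX) introduced a close relative in which the conserved charge is non-abelian \cite{FMX}. Its configurations are loops of three colors $a,b,c$ that may touch but not cross. The loops met along a line spell an element of the group
\[
G=\langle a,b,c\mid a^2=b^2=c^2=1\rangle ,
\]
and such words label the topological sectors. Similar structures have since appeared in quantum loop models with unusual entanglement \cite{BLC} and with robust Hilbert-space fragmentation \cite{SNH,KSHN}.

Whether this model is critical is a delicate question. For cylinders between 6 and 18 hexagons wide, FMX found central-charge estimates between $1.88$ and $2.00$, with no clear limit. From this and a field-theory argument they concluded that it is probably not critical. They left open a critical point with smaller central charge, a critical point at finite temperature, and the existence of macroscopic loops. We know of no later resolution of these questions.

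In this paper we prove that the loops do not form a symmetric critical phase, either at infinite temperature or at any antiferromagnetic coupling. Such a phase would contain loops of all three colors on every scale. We show that the probability of finding macroscopic loops of all three colors together tends to zero. The statement holds even if the three colors are given different weights, and it needs no small parameter or assumption about the scaling limit.

Earlier rigorous results on related loop models do not cover this case. With two colors the height is an integer, and macroscopic loops do occur \cite{DGPS,GM,GL}. Those proofs use positive association, which is not known here. Loops in the $O(n)$ model are short for large $n$ \cite{DPSS}, by a perturbative argument.

We borrow two tools from recent work on integer heights. Duminil-Copin, Kozlowski, Lammers and Manolescu obtained harmonic correlations in the six-vertex model by analytic continuation of translations \cite{DKLM}. A paper by OpenAI adapted this to the triangular lattice, and found a sum rule for the fourth angular harmonic \cite{OAI}. Both works use these tools to construct a free field. We apply them to a bounded field under an infinite measure, and show that it has no macroscopic fluctuations. The branching of $G$ then restricts the colors. We prove the versions of the tools that we need.

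In section \ref{sec:model} we define the model and state the results. In section \ref{sec:flip} we describe a symmetry that acts inside a closed circuit. In section \ref{sec:transfer} we use the transfer matrix to show that the thermodynamic limit is reflection positive in three directions. We derive the sum rule in section \ref{sec:sumrule}, and use it in section \ref{sec:uniform} to show that the heights are distributed alike in all large regions. The proofs are completed in section \ref{sec:three}. In section \ref{sec:further} we say what remains open and discuss the quantum model. The appendix relates the model to several others.

\section{The model, and its heights}
\label{sec:model}

\paragraph{Spins and loops:}
Put a spin $s_x=\pm1$ on each site of the triangular lattice, and color the three sublattices $a,b,c$. Each edge lies in two triangles, and we call their remaining corners its \emph{apexes}. The two apexes have the same color $\kappa$, which we also assign to the edge. The $\kappa$-edges form the honeycomb lattice dual to the $\kappa$-sites.

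An edge is a \emph{wall} if its apexes have opposite spins. Walls of one color form disjoint loops, and loops of different colors are forbidden to cross. An allowed configuration has weight
\[
\prod_{\kappa} z_\kappa^{\,\text{number of $\kappa$-walls}},\qquad 0\le z_\kappa\le1 .
\]
This is model 3 of Ref.~\cite{FMX}.

For a triangle $t$, let $\sigma_t$ be the product of its three spins, with a minus sign for one of the two orientations of triangle. Then walls are the edges separating equal values of $\sigma$, and the constraint at a site $x$ is
\begin{equation}
\sum_{t\ni x}\sigma_t=0 .
\label{constraint}
\end{equation}
This is the honeycomb form of the model. An antiferromagnetic coupling $K\ge0$ between the $\sigma_t$ gives $z_a=z_b=z_c=e^{-2K}$. Infinite temperature is $z_\kappa=1$.

\paragraph{Heights:}
Join each $g\in G$ to $g\kappa$ by an edge of color $\kappa$. This makes $G$ a tree of degree three, on which $G$ acts from the left, preserving colors. Give each triangle a height $h(t)\in G$, which is multiplied on the right by $\kappa$ across a $\kappa$-wall and is unchanged across other edges. The walls around a site spell $1$, $\kappa\kappa$ or $\kappa\kappa'\kappa'\kappa$, up to cyclic order. Hence $h$ is well defined up to a global left multiplication.

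Deleting an edge of the tree leaves two \emph{half-trees}, to which we give the color of that edge. The \emph{reflection} $g\kappa g^{-1}$ exchanges the two half-trees of the edge $\{g,g\kappa\}$.

\paragraph{The thermodynamic limit:}
We choose units in which each sublattice has spacing one. Let $\Lambda$ be its translation group, with unit vectors $n_0,\dots,n_5$ in cyclic order. We write $x=(x_1,x_2)$, with $x_1=x\cdot n_0$. A \emph{lattice line} is a straight line made of edges. These lines are perpendicular to the $n_j$ and have spacing $1/2$. Reflections in them preserve colors.

Take the regular hexagon with corners $Nn_j$, centered on a site, and fix $s=+1$ outside it. Let $P$ be \emph{any} limit point of the resulting measures as $N\to\infty$. We show in section \ref{sec:transfer} that $P$ is invariant under $\Lambda$. For equal weights, let $\bar P$ be the average of the three translates of $P$. It is invariant under all lattice translations, and these permute the colors cyclically.

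Call a closed curve \emph{$\varepsilon$-macroscopic at scale $r$} if it lies in the disk $|x|\le r$ and encloses some disk of radius $\varepsilon r$.

\paragraph{Result 1:}
\emph{For all weights $z_\kappa\in[0,1]$ and every $\varepsilon>0$,}
\begin{equation}
\lim_{r\to\infty}P\big(\text{there are $\varepsilon$-macroscopic loops of all three colors at scale $r$}\big)=0 .
\label{main}
\end{equation}

\paragraph{Result 2:}
\emph{Take equal weights and fix $\varepsilon>0$. Let $E_0$ be the event that there is an $\varepsilon$-macroscopic loop of color $a$ at scale $r$. Let $E_x$ be its translate by $x\in\Lambda$, and put $p_r=\bar P(E_0)$. Then for every $A>0$,}
\begin{equation}
\limsup_{r\to\infty}\ \sup_{|x|\ge Ar}\big[\bar P(E_0\cap E_x)-p_r^2\big]\ \ge\ \frac13\limsup_{r\to\infty}p_r^2 .
\label{cluster}
\end{equation}
\emph{Moreover, the susceptibility $\sum_{x\in\Lambda}\langle s_0s_x\rangle_{\bar P}$ is infinite.}

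In a symmetric critical loop phase, $p_r$ would stay positive while the left side of (\ref{cluster}) would vanish as $A\to\infty$. Result 2 shows that this is impossible. It also shows that the spins $s_x$ are not short-range correlated.

\paragraph{Result 3:}
\emph{For triangles $t,t'$ at distance $r\ge2$, the reduced word $h(t)^{-1}h(t')$ has mean length at most $C\log r$.}

\medskip
Throughout, $C$ denotes a constant that does not depend on $r$ or $N$.

\section{Flipping the spins inside a circuit}
\label{sec:flip}

Fix the spins of the two colors other than $\kappa$. Call a $\kappa$-edge \emph{locked} if one of its endpoints is joined by walls to both of its apexes. This property depends only on the fixed spins. The non-crossing constraint on the $\kappa$-spins says exactly that no locked edge is a wall. The $\kappa$-spins therefore form an Ising ferromagnet, with infinite coupling across locked edges.

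We use its cluster representation \cite{ES}. Declare a $\kappa$-edge \emph{open} if it is a wall, and \emph{closed} if it is locked. Every other $\kappa$-edge is open with probability $z_\kappa$, independently. A \emph{cluster} is a component of the $\kappa$-sites when apexes of closed edges are joined. The joint weight has a factor $z_\kappa$ for each open edge and $1-z_\kappa$ for each closed unlocked edge. It depends on the $\kappa$-spins only by requiring them to be constant on clusters.

Given the open edges, the clusters in a finite domain thus have independent fair signs, except that those reaching outside have sign $+$. Two facts follow. First, for $\kappa$-sites $x$ and $y$,
\begin{equation}
\langle s_xs_y\rangle\ge \text{Prob}(x\text{ and }y\text{ are in one cluster}).
\label{FK}
\end{equation}
Second, treating the colors one after another, we have for any set $U$ of sites
\begin{equation}
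\text{Prob}(s=+1\text{ on }U)\ge2^{-|U|}.
\label{flat}
\end{equation}

A \emph{$\kappa$-circuit} is a simple closed path of open $\kappa$-edges. Every loop of color $\kappa$ is one. The $\kappa$-sites inside a circuit form a union of clusters. Reversing their spins, while keeping all open edges, therefore preserves the weight, provided they lie in the domain.

This flip acts simply on the heights. Let $xy$ and $xy'$ be consecutive edges of the circuit, and let $xu$ be the edge bisecting the $120^\circ$ angle between them. If $xu$ were a wall, its loop would continue through $x$ and lock either $xy$ or $xy'$. So $xu$ is not a wall, and the two triangles in this angle have the same height. It follows that all triangles bordering the circuit have heights in a single edge $\{g,g\kappa\}$ of the tree.

The flip exchanges walls and non-walls along the circuit, and changes no other wall. Its effect is therefore
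\begin{equation}
h\mapsto Rh\ \text{ inside},\qquad h\mapsto h\ \text{ outside},\qquad R=g\kappa g^{-1}.
\label{flip}
\end{equation}

\section{The transfer matrix}
\label{sec:transfer}

Here we show that $P$ is invariant under $\Lambda$, and that it is reflection positive \cite{FILS} in every lattice line. The latter means that
\begin{equation}
\langle F\,\theta F\rangle\ge0
\label{RP}
\end{equation}
whenever $\theta$ is the reflection in such a line and $F$ is a real local function of the spins in one of the closed half-planes. Periodic boundary conditions do not directly give (\ref{RP}) in all three directions, which is why we use hexagons.

Consider a lattice line. At a site $x$ on it, let $M_x$ be the sum of $\sigma_t$ over the three triangles on one side. By (\ref{constraint}), $M_x$ is also minus the sum on the other side. The reflection reverses the orientation of triangles, so it exchanges these two expressions. An edge on the line with apex spins $s,s'$ has weight
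\[
z+(1-z)\delta_{ss'}=\sum_{\eta=0,\pm}B_\eta(s)B_\eta(s'),\qquad
B_0=\sqrt z,\quad B_\pm(s)=\sqrt{1-z}\,\delta_{s,\pm1}.
\]
Let the \emph{state} of the line consist of its spins, the $M_x$, and one $\eta$ for each edge. Given this state, the weight of a mirror-symmetric domain is a product of the same nonnegative function evaluated on its two sides. This proves (\ref{RP}) for the three lines through the center of the hexagon. Every lattice line is a $\Lambda$-translate of one of these, so it remains to prove translation invariance.

For $|x_1|\le N/2$ the hexagon is a strip of constant width. Let $B$ be the nonnegative matrix that takes the state of one line to the next, keeping only sites within distance two of the strip. By mirror symmetry the following step is its transpose. Thus translation by $n_0$ is implemented by $T=BB^{\mathsf T}\ge0$.

Put $L=\lfloor N/2\rfloor-2$, and let $\Psi$ be the weight of the cap beyond $x_1=L$. Two caps joined by $n$ steps have partition function $Z_n=\langle\Psi,T^n\Psi\rangle$, and the regular hexagon has $n=2L$. Restrict $T$ to the line states that occur in some $T^n\Psi$. Each such basis vector is bounded entrywise by a multiple of some $T^n\Psi$. Hence $\lambda=\|T\|$ equals $\lim_n Z_n^{1/n}$.

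Let $S_n$ be the partition function of a strip of $n$ steps with $+$ spins outside. Two adjacent lines of $+$ spins decouple the two sides, and by (\ref{flat}) imposing them changes the logarithm of a partition function by $O(N)$. Therefore, uniformly in $n$ and $n'$,
\[
\log Z_n=\log Z_0+\log S_n+O(N),\qquad
\log S_{n+n'}=\log S_n+\log S_{n'}+O(N).
\]
Iterating the second relation gives $\log S_n=n\log\lambda+O(N)$. Normalize $T$ so that $\lambda=1$. Then $Z_0\le e^{CN}Z_{2L}$. As a function of real $n\ge0$, $Z_n$ is non-increasing and log-convex, so
\begin{equation}
Z_n\le Z_{2L}\,e^{C\max(2L-n,\,0)} .
\label{convex}
\end{equation}

Now let $O$ be a function of finitely many spins in $|x_1|\le d$, with $|O|\le1$ and $d$ an integer. Let $\hat O$ be the matrix for $2d$ steps with $O$ inserted. It is bounded entrywise by $T^{2d}$, so $\|\hat O\|\le1$. The function
\[
f_N(\zeta)=\langle\Psi,T^{L-d-\zeta}\,\hat O\,T^{L-d+\zeta}\Psi\rangle/Z_{2L}
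\]
is analytic for $|\mathrm{Re}\,\zeta|<L-d$. At integers it gives the expectations of the translates of $O$ along $n_0$, so there $|f_N|\le1$. By the Schwarz inequality and (\ref{convex}),
\[
|f_N(\zeta)|\le e^{C(d+|\mathrm{Re}\,\zeta|)}.
\]
Along a further subsequence, $f_N$ thus converges to an entire function $f$ with the same bounds.

By Cartwright's theorem, an entire function of exponential type that is bounded on the imaginary axis and at the integers is bounded on the real axis (Ref.~\cite{Boas}, Chap.~10). The Phragm\'en--Lindel\"of principle in each quadrant then makes $f$ bounded, and hence constant. So $P$ is invariant under $n_0$, and by symmetry under $\Lambda$.

It follows that $P$ is invariant and reflection positive under all reflections in lattice lines. In particular it is invariant under rotation by $120^\circ$ about any site.

\section{Half-trees and a sum rule}
\label{sec:sumrule}

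Fix a color $\kappa$, and identify the $\kappa$-sites with $\Lambda$. The six triangles around a $\kappa$-site $x$ are separated only by edges of the other two colors. So for a half-tree $H$ of color $\kappa$, their heights lie either all in $H$ or all outside it. Put $w^H(x)=1$ in the first case, and $w^H(x)=0$ in the second. This is the standard embedding of a tree in Hilbert space \cite{Haagerup}.

For a local function $F$ of $w\in\{0,1\}^\Lambda$ that vanishes on the two constant configurations, define
\[
\nu(F)=\Big\langle\sum_H F(w^H)\Big\rangle_P ,
\]
where $H$ runs over half-trees of color $\kappa$. Only finitely many terms are nonzero, and the sum does not change under $h\mapsto gh$. Thus $\nu$ is integration against a positive, possibly infinite, measure that has the lattice symmetries of $P$.

This measure is also reflection positive. Choose an edge on the reflection line, of color $\kappa'$ say. Normalize $h$ so that each of its two triangles has height $1$ or $\kappa'$, according as its apex spin is $+$ or $-$. The heights on one side then depend only on the spins on that side, in a mirror-symmetric way. Applying (\ref{RP}) for each $H$ and summing gives $\nu(F\theta F)\ge0$.

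As usual \cite{FILS}, $\nu(F\theta F')$ is then a semidefinite inner product on functions in a half-plane. It satisfies $\nu(F\theta F)\le\nu(F^2)$, and translation away from the line along its normal is a self-adjoint contraction.

\paragraph{The spectral representation:}
Let $V(x)=\nu[(w(x)-w(0))^2]$. This is twice the mean number of letters $\kappa$ in the reduced word from $0$ to $x$, so $V(x)\le C|x|$. Write $w(\psi)=\sum_x\psi(x)w(x)$. If $\psi$ and $\psi'$ have sum zero, then
\begin{equation}
\nu[w(\psi)w(\psi')]=-\tfrac12\sum_{x,y}\psi(x)\psi'(y)V(x-y).
\label{cov}
\end{equation}
Reflection positivity therefore makes the kernel $V(x-\theta y)$ conditionally negative on the half-lattice $x_1\ge0$. By Schoenberg's theorem, $e^{-\delta V(x-\theta y)}$ is a bounded positive kernel for $\delta>0$. Translations into the half-lattice act on its Hilbert space as commuting normal contractions. The spectral theorem gives (see Ref.~\cite{BCR}, Chaps.~3 and 4)
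\[
e^{-\delta V(x)}=\int e^{-\omega|x_1|}\cos(kx_2)\,dp_\delta(\omega,k),
\]
where $p_\delta$ is a probability measure on $0\le\omega\le\infty$, $|k|\le2\pi/\sqrt3$.

Taking $x=n_1$ shows that $\int\min(1,\omega+k^2)\,dp_\delta\le C\delta$. Along a sequence $\delta\to0$, the measures $p_\delta/\delta$ thus converge to a measure $m$ away from the origin. Any part collapsing to the origin contributes $\beta|x_1|+\beta'x_2^2$ to $V$, with $\beta,\beta'\ge0$. The linear bound on $V$ forces $\beta'=0$. Hence
\begin{equation}
V(x)=\beta|x_1|+\int\big(1-e^{-\omega|x_1|}\cos kx_2\big)\,dm,\qquad
\int\min(1,\omega+k^2)\,dm<\infty .
\label{spectral}
\end{equation}

\paragraph{The sum rule:}
Following the idea of Ref.~\cite{OAI}, we test $V$ against a fourth angular harmonic. For $0<\tau<1$ let
\[
g_\tau(q,k)=\frac{\mathrm{Re}\,(q+ik)^4}{(q^2+k^2+\tau^2)^2},\qquad |g_\tau|\le1 .
\]
Multiply it by a smooth radial cutoff with values in $[0,1]$, equal to one for $|q|,|k|\le1$ and supported inside the Brillouin zone. Write the periodic extension as $\sum_x{\cal K}(x)e^{i(qx_1+kx_2)}$.

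The coefficients ${\cal K}$ decay rapidly and have sum zero. The sum of ${\cal K}$ over the three rotations by $120^\circ$ vanishes, while $V$ is invariant. Therefore
\begin{equation}
\sum_x{\cal K}(x)V(x)=0 .
\label{zero}
\end{equation}

Put $\rho=\omega+|k|$ and $J(\omega,k)=\sum_x{\cal K}(x)e^{-\omega|x_1|}\cos kx_2$. The function $J$ is the average of the periodic extension over $q$, with density $\omega/[\pi(\omega^2+q^2)]$. So $|J|\le1$. For $\rho\le1$ we have $J=I_\tau+O(\omega)$ uniformly in $\tau$, where $I_\tau$ is the same average of $g_\tau$ itself.

To compute $I_\tau$, put $\mu^2=k^2+\tau^2$ and $Q=q^2+\mu^2$. Then
\[
g_\tau=1-\frac{2\mu^2+6k^2}{Q}+\frac{\mu^4+6k^2\mu^2+k^4}{Q^2}.
\]
The averages of $1/Q$ and $1/Q^2$ are $1/[\mu(\mu+\omega)]$ and $(2\mu+\omega)/[2\mu^3(\mu+\omega)^2]$. Collecting terms gives
\begin{equation}
I_\tau(\omega,k)=\frac{2\mu(\mu\omega-k^2)^2+\tau^4\omega}{2\mu^3(\mu+\omega)^2}\ \ge0 .
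\label{I}
\end{equation}
In particular,
\[
\sum_x{\cal K}(x)|x_1|=-\partial_\omega J(0,0)=-\frac1{2\tau}+O(1).
\]
Substituting (\ref{spectral}) into (\ref{zero}) now gives, uniformly in $\tau$,
\[
\frac{\beta}{2\tau}+\int_{\rho\le1}I_\tau\,dm\le C .
\]
This forces $\beta=0$. The function $I_\tau$ is homogeneous of degree zero in $(\omega,k,\tau)$, and it is bounded away from zero for $\tau\le\rho\le2\tau$. As $\tau\to0$ it tends to $D^2$, where $D=(\omega-|k|)/\rho$. With Fatou's lemma we conclude that
\begin{equation}
m(\tau<\rho\le2\tau)\le C\quad\text{for all }\tau>0,\qquad\int_{\rho\le1}D^2\,dm<\infty .
\label{sumrule}
\end{equation}
In particular, the set ${\cal E}=\{\rho>1\}\cup\{\omega<|k|/2\}$ has finite mass.

\paragraph{Logarithmic bounds:}
Suppose that $x\ne0$ and $|x_1|\ge|x|/2$. For $\rho\le1/|x|$, the integrand in (\ref{spectral}) is at most $2\rho|x|$. For larger $\rho$ outside ${\cal E}$, it differs from one by at most $e^{-\rho|x|/6}$. Summing over dyadic shells with (\ref{sumrule}) gives
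\begin{equation}
V(x)=m(\rho>1/|x|)+O(1).
\label{log}
\end{equation}
By rotation this holds for all $x\ne0$. So $V(x)\le C\log(2+|x|)$, and summing over the colors proves Result 3.

Call a family of functions $\psi$ \emph{admissible at scale $r$} if $\sum\psi=0$, $|\psi|\le Cr^{-2}$, and the support lies in $|x|\le Cr$. In (\ref{cov}) we may subtract the constant $m(\rho>1/r)$ from $V$. By (\ref{sumrule}) and (\ref{log}), the remainder is at most $C(1+|\log(|x-y|/r)|)$ for $x\neq y$, and at most $C\log r$ for $x=y$. Hence admissible families obey
\begin{equation}
|w(\psi)|\le C,\qquad \nu[w(\psi)^2]\le C .
\label{IR}
\end{equation}

\section{Uniformity of the heights}
\label{sec:uniform}

For a disk ${\cal B}$, let $\pi_{\cal B}$ be the distribution of $h(t)$ when $t$ is chosen uniformly among the triangles centered in ${\cal B}$. It is a random probability measure on the tree. In this section we show that for any two fixed disks,
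\begin{equation}
\sup_H\big|\pi_{r{\cal B}}(H)-\pi_{r{\cal B}'}(H)\big|\longrightarrow0\quad\text{in probability as }r\to\infty,
\label{uniform}
\end{equation}
where the supremum is over all half-trees. We first show that $w$ is asymptotically harmonic inside correlation functions, and then use the fact that $w$ is bounded.

\paragraph{The Laplacian has vanishing reflection norm:}
Fix a smooth nonnegative bump $\chi_0$ supported in $|x|\le1/2$. Let $\chi$ be proportional to $\chi_0(x/r)$, with $\sum\chi=1$. Put $\xi=r^2\Delta\chi$ and $X=w(\xi)$, where $\Delta$ is the nearest-neighbor Laplacian of $\Lambda$. The family $\xi$ is admissible and supported in $|x|\le r$.

Let $\theta$ be the reflection in the lattice line $x_1=\lceil2r\rceil$, and let $d(x)$ be the distance to this line. By (\ref{spectral}) and (\ref{cov}),
\[
\nu(X\theta X)=\tfrac12\int\Big|\sum_x\xi(x)e^{-\omega d(x)+ikx_2}\Big|^2dm .
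\]
On ${\cal E}$ the integrand is bounded and tends to zero pointwise. For $\omega>0$ this is because $d(x)\ge r$. For $\omega=0$ and $k\ne0$ it follows by summing by parts, since $\sum|\nabla\xi|\le C/r$.

Outside ${\cal E}$, move $\Delta$ onto the exponential, where its eigenvalue is $\frac32(\omega^2-k^2)+O(\rho^4)$. The integrand is then at most
\[
C(r\rho)^4e^{-2r\rho/3}(D^2+\rho^4).
\]
By (\ref{spectral}), (\ref{sumrule}) and dominated convergence,
\begin{equation}
\nu(X\theta X)\longrightarrow0 .
\label{null}
\end{equation}

\paragraph{The Laplacian vanishes when surrounded:}
We claim that if $\psi_1,\psi_2,\psi_3$ are admissible and vanish in $|x|<5r$, then
\begin{equation}
\nu\big[X\,w(\psi_1)w(\psi_2)w(\psi_3)\big]\longrightarrow0 .
\label{harmonic}
\end{equation}
The method of moving insertions comes from Refs.~\cite{DKLM,OAI}.

Cover an annulus containing the supports by a connected family of squares of side $r/30$. A function of sum zero can be split into functions of sum zero on single squares and on pairs of adjacent squares. So each $\psi_i$ is a sum of boundedly many admissible pieces, each of diameter at most $r/10$ and supported in $|x|\ge4r$. Each piece lies in one of the six half-planes $\Pi_j=\{x\cdot n_j>3r\}$.

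It is enough to prove (\ref{harmonic}) for such pieces. We do so by induction on $j$, assuming that each of the three pieces lies in one of $\Pi_0,\dots,\Pi_j$. For $j=0$, the claim follows from the Schwarz inequality, (\ref{IR}) and (\ref{null}).

For $j\ge1$, choose a slab $u\le x\cdot n_j\le u+r/10$ that lies within $r\le x\cdot n_j\le3r$, meets none of the pieces, and begins on a lattice line. There is room for it because the pieces are small. Let $F'$ be the product of the factors beyond the slab, and let $F$ be the product of $X$ and the other factors. Each of those other pieces lies in one of $\Pi_0,\dots,\Pi_{j-1}$. Passing to subsequences, we may assume that the division into $F$ and $F'$ does not depend on $r$. If $F'$ has no factors, the induction hypothesis already applies.

Otherwise let ${\cal T}$ be translation by $\lfloor r/10\rfloor n_j$, and put
\[
a_i=\nu(F\cdot{\cal T}^{i-1}F'),\qquad i\ge1 .
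\]
We want $a_1\to0$. Since $n_j\cdot n_{j-1}=1/2$, there is an $i_0$ independent of $r$ such that the translated pieces lie in $\Pi_{j-1}$ for $i\ge i_0$. By induction, $a_i\to0$ for each fixed $i\ge i_0$.

The function ${\cal T}^{-1}F'$ still lies beyond the line $x\cdot n_j=u$, and ${\cal T}$ is a self-adjoint contraction for the reflection in this line. Hence
\[
a_i=\int_{-1}^1 y^i\,d\varrho(y),
\]
where the signed measure $\varrho$ has total variation at most $[\nu(F^2)\nu(F'^2)]^{1/2}\le C$. By the Stone--Weierstrass theorem, for any $\eta>0$ there is a polynomial $\sum_{i\ge i_0}c_iy^i$ within $\eta$ of $y$ on $[-1,1]$. Thus
\[
|a_1|\le C\eta+\sum_{i\ge i_0}|c_i||a_i|.
\]
Letting $r\to\infty$ and then $\eta\to0$ completes the induction.

\paragraph{A bounded harmonic field does not fluctuate:}
Let $f$ be smooth and compactly supported. Put $f_r(x)=f(x/r)$, $\varphi=\Delta f_r$ and $Y=w(\varphi)$. We now show that
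\begin{equation}
\nu(Y^4)\longrightarrow0 .
\label{fourth}
\end{equation}
The argument removes a small neighborhood of each point, in the manner of Stein's method \cite{Stein}. In it, $C$ is also independent of the small number $\delta=2^{-j}$.

Let $\chi_j$ and $\xi_j$ be the functions $\chi$ and $\xi$ at scale $\delta r$, and let $X_{j,y}=w(\xi_j(\cdot-y))$. Then
\[
w(\varphi*\chi_j)=(\delta r)^{-2}\sum_yf_r(y)X_{j,y},\qquad
|Y-w(\varphi*\chi_j)|\le C\delta .
\]
Since $\nu(|Y|^3)\le C$ by (\ref{IR}), this gives
\begin{equation}
\nu(Y^4)\le C\delta+(\delta r)^{-2}\sum_yf_r(y)\,\nu(X_{j,y}Y^3).
\label{stein}
\end{equation}

Let $\varphi_y$ equal $\varphi$ on $|x-y|<5\delta r$ and vanish for $|x-y|\ge6\delta r$. On the annulus between, let it be the constant that makes $\sum\varphi_y=0$. Put $U_y=w(\varphi_y)$. Centered at $y$, the family $\delta^{-2}\varphi_y$ is admissible at scale $\delta r$, with constants independent of $\delta$. So
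\[
|U_y|\le C\delta^2,\qquad \nu(U_y^2)\le C\delta^4 .
\]

For fixed $\delta$, apply (\ref{harmonic}) at scale $\delta r$ to three copies of $\varphi-\varphi_y$. It gives $\nu[X_{j,y}(Y-U_y)^3]\to0$. This holds along any sequence of $y$ in the support of $f_r$, and hence uniformly in $y$. Also
\[
|Y^3-(Y-U_y)^3|\le C\delta^2(Y^2+U_y^2),
\]
and $|X_{j,y}|\le C$. Thus (\ref{stein}) becomes
\begin{equation}
\nu(Y^4)\le C\delta+C\,\nu(Y^2W_j)+o(1),\qquad
W_j=r^{-2}\sum_{|y|\le Cr}|X_{j,y}| .
\label{stein2}
\end{equation}

The $W_j$ cannot all be large, because $|w|\le1$. Indeed, for momentum $p$ in the Brillouin zone,
\[
|\hat\xi_j(p)|\le C\min\big(\delta r|p|,\,(\delta r|p|)^{-1}\big),
\]
so $\sum_j|\hat\xi_j(p)|^2\le C$. Only the values of $w$ in a disk of radius $Cr$ enter $W_j$. Parseval's identity and the Schwarz inequality then give, for every configuration, every fixed $n$ and all large $r$,
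\[
\sum_{j=n+1}^{2n}W_j^2\le C .
\]
Average (\ref{stein2}) over these $n$ values of $j$, and use $\nu(Y^2)\le C$. The result is
\[
\limsup_{r\to\infty}\nu(Y^4)\le C2^{-n}+Cn^{-1/2}.
\]
Since $n$ is arbitrary, (\ref{fourth}) follows.

To deduce (\ref{uniform}), note that Laplacians of smooth compactly supported functions are dense in the mean-zero subspace of $L^1(\mathbb R^2)$. This follows from the Hahn--Banach theorem, because bounded harmonic functions are constant. Apply this to the difference of the normalized indicator functions of ${\cal B}$ and ${\cal B}'$.

Each triangle has exactly one corner of color $\kappa$, and $|w|\le1$. So given $\eta>0$, we can choose $f$ such that for large $r$
\[
\big|\pi_{r{\cal B}}(H)-\pi_{r{\cal B}'}(H)-w^H(\varphi)\big|\le\eta
\]
for every $H$ of color $\kappa$. The probability that $|w^H(\varphi)|>\eta$ for some such $H$ is at most $\eta^{-4}\nu(Y^4)$, which tends to zero. Summing over the three colors proves (\ref{uniform}).

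\section{Three colors cannot coexist}
\label{sec:three}

By (\ref{flip}), flipping a circuit reflects the heights inside it. By (\ref{uniform}), this can hardly change their distribution. We now show that no distribution can tolerate reflections of all three colors.

\paragraph{Reflections of the tree:}
Let $R_a,R_b,R_c$ be reflections in any three edges of colors $a,b,c$. We claim that no probability measure $\pi$ on the tree satisfies
\begin{equation}
|\pi(R_\kappa H)-\pi(H)|\le1/100\qquad\text{for all half-trees $H$ and all $\kappa$}.
\label{almost}
\end{equation}

Suppose that $\pi$ does. Call $H$ \emph{balanced} if $|\pi(H)-1/2|\le1/10$. For any two half-trees, either one contains the other, or this is true after complementing one of them. If both are balanced, their symmetric difference has mass at most $1/5$ in the first case, and at least $4/5$ in the second. Being nested is therefore an equivalence relation on balanced half-trees. It has two classes, which are exchanged by taking complements.

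Let $H_\kappa$ be one side of the edge of $R_\kappa$. Since $R_\kappa H_\kappa$ is its complement, $|\pi(H_\kappa)-1/2|\le1/200$. Any $H$ is nested with $H_\kappa$ or with its complement, and then $R_\kappa H$ is nested with the other one. So if $H$ and $R_\kappa H$ are both balanced, they are in opposite classes.

Put $g=R_aR_bR_c$, and let $H$ be either side of the edge of $R_a$. By (\ref{almost}), $H$ stays balanced under any six successive reflections. Thus $H$, $gH$ and $g^2H$ are balanced, and $gH$ is not nested with $H$.

The word $g$ contains each letter an odd number of times, so it is neither the identity nor conjugate to a generator. It therefore acts on the tree as a translation along an axis. If the edge of $H$ is on the axis, then $H$ and $gH$ are nested, a contradiction. If it is not, take $H$ to be the side away from the axis. Then $H$, $gH$ and $g^2H$ are disjoint and have total mass at least $6/5$, again a contradiction.

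\paragraph{Proof of Result 1:}
We prove (\ref{main}) for circuits, which include loops. Choose finitely many disks ${\cal B}_i$ of radius $\varepsilon/4$, such that any disk of radius $\varepsilon$ inside the unit disk contains the double of one of them. Choose also a disk ${\cal B}'$ at positive distance outside the unit disk. Call a configuration \emph{good} if
\[
|\pi_{r{\cal B}_i}(H)-\pi_{r{\cal B}'}(H)|\le1/200\qquad\text{for all $i$ and $H$}.
\]
By (\ref{uniform}), the probability of being good tends to one.

Fix an ordering of all closed paths. For each $\kappa$ and $i$, let $\Phi_{\kappa,i}$ flip the first $\kappa$-circuit in $|x|\le r$ that encloses the double of $r{\cal B}_i$. If there is none, it does nothing. A flip leaves the open $\kappa$-edges unchanged, so $\Phi_{\kappa,i}$ is an involution. It is local and preserves the finite-volume weights, so it preserves $P$. With probability tending to one, a configuration and its finitely many images under the $\Phi_{\kappa,i}$ are therefore all good.

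Suppose that this happens, and that there is an $\varepsilon$-macroscopic $\kappa$-circuit. Then some $\Phi_{\kappa,i}$ acts nontrivially. By (\ref{flip}), it applies a reflection $R_\kappa$ of color $\kappa$ to the heights in $r{\cal B}_i$, and fixes those in $r{\cal B}'$. Put $\pi=\pi_{r{\cal B}'}$.

The original configuration is good, so $\pi_{r{\cal B}_i}(R_\kappa H)$ is within $1/200$ of $\pi(R_\kappa H)$. The flipped configuration is good, so the same number is within $1/200$ of $\pi(H)$. Thus (\ref{almost}) holds for this color. It cannot hold for all three, which proves (\ref{main}).

\paragraph{Proof of Result 2:}
Take equal weights. By what we have just shown, with probability tending to one some color has no $(\varepsilon/2)$-macroscopic circuit at scale $2r$. Translations by one lattice step permute the colors and preserve $\bar P$. Hence for every $\varepsilon>0$,
\begin{equation}
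\liminf_{r\to\infty}\bar P(\text{there is no $\varepsilon$-macroscopic $a$-circuit at scale $r$})\ge\tfrac13 .
\label{third}
\end{equation}

Take $n$ points of $\Lambda$ on a line, with spacing $\lceil Ar\rceil$. Let ${\cal N}$ be the fraction of them for which $E_x$ occurs, so that ${\cal N}$ has mean $p_r$. Apply (\ref{third}) to a disk containing all $n$ disks, with a correspondingly smaller $\varepsilon$. It shows that ${\cal N}=0$ with probability at least $1/3-o(1)$. Therefore
\[
\big(\tfrac13-o(1)\big)p_r^2\le\mathrm{Var}\,{\cal N}\le\frac1n+\frac{n-1}{n}\sup_{|x|\ge Ar}\big[\bar P(E_0\cap E_x)-p_r^2\big].
\]
Letting $r\to\infty$ and then $n\to\infty$ gives (\ref{cluster}).

For the susceptibility, we may take the origin to be an $a$-site. For large $r$, (\ref{third}) shows that with probability at least $1/4$ no $a$-circuit winds around the annulus $r\le|x|\le4r$. By planar duality, a cluster of $a$-sites then crosses this annulus. The crossing has at least $r/2$ sites in $r\le|x|\le2r$, and at least $r/2$ sites in $3r\le|x|\le4r$.

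Inequality (\ref{FK}) passes to the limit for connections within a bounded region. So the sum of $\langle s_xs_y\rangle_{\bar P}$ over pairs of $a$-sites in these two rings is at least $r^2/16$. There are $O(r^2)$ choices of $x$, and all terms are nonnegative. Hence
\[
\sum_{x\in\Lambda,\ r\le|x|\le6r}\langle s_0s_x\rangle_{\bar P}\ge1/C .
\]
Summing over a geometric sequence of scales shows that the susceptibility is infinite.

\section{Further directions: order and the quantum theory}
\label{sec:further}

We have shown that the loops of the FMX model cannot form a symmetric critical phase on the antiferromagnetic side, infinite temperature included. The model is also not a paramagnet in the spins $s_x$. The simplest picture consistent with both facts has short loops and three ordered Ising spins, which means N\'eel order of the $\sigma_t$. We have not proved this picture.

In particular, we have not excluded a state that breaks the color symmetry and has macroscopic loops of one or two colors. Nor have we proved exponential decay of correlations. Our results do not address critical behavior carried by short loops, as in the hard-hexagon model, or long loops that enclose no macroscopic disk. They concern limits of hexagonal domains, and we have not shown that cylinders give the same state. For ferromagnetic coupling, the factorization in section \ref{sec:transfer} fails.

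FMX also proposed a quantum model whose ground state is the equal-amplitude sum of allowed configurations, and asked whether this state contains macroscopic loops. On our domains, its diagonal correlations are those of the classical model at $z_\kappa=1$. Result 2 therefore gives the answer for loops enclosing macroscopic disks: they are absent unless their color has long-range order. The consequences for the spectrum and the defects of the quantum Hamiltonian remain open.

\appendix
\section{Relations to other models}

The following comparisons are not used in the proofs. They show where the number three and the free-product structure of $G$ enter.

For $z_a=1$ and $z_b=z_c=0$, the $a$-spins are independent and fair. This is critical site percolation, which has macroscopic loops of one color.

For $z_a=0$ and $z_b=z_c=1$, the heights lie on the line generated by $b$ and $c$. A $b$-loop of length $\ell$ ties its $\ell/2$ sites of color $c$ into one cluster. Away from the boundary, summing over the $c$-spins therefore gives it weight $2\cdot2^{-\ell/2}$. This is the $O(2)$ loop model at edge weight $1/\sqrt2$, which has macroscopic loops \cite{DGPS}. By symmetry the $c$-loops form the same model. Here the argument of section \ref{sec:three} gives no contradiction, since a widely spread distribution on a line is almost invariant under reflections of both colors.

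In the $O(3)$ loop model, the color of a loop can be changed without moving it. In the FMX model the color is fixed by the sublattice on which the loop runs. For this reason we could use only the reflections (\ref{flip}).

Finally, the three-color model allows one more vertex, at which six walls meet \cite{FMX}. Allowing it imposes the relations $(ab)^3=(bc)^3=(ca)^3=1$ on the heights, and turns the tree into the honeycomb lattice. A widely spread distribution on that lattice is almost invariant under reflections of all three colors. Removing the extra vertex is what creates the obstruction found in this paper.

\end{document}
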